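\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\begin{document}

\title{Lifting maps to embeddings. Short proofs of triangulation and smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of S.~A.~Melikhov: a topologically embedded lift $N\to M\x\R^k$ of a
non-degenerate PL map can be made PL, and a topologically embedded lift $N\to M\x\R$ of a stable smooth map
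$N^n\to M^m$, $n\le m$, can be made smooth.
The PL lift is a linear interpolation over one weighted Delaunay triangulation, and the smooth lift is a sum
of local ones.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it lift} of a map $f\colon N\to M$ we mean a map of the form $f\x g\colon N\to M\x\R^k$, where
$g\colon N\to\R^k$ is continuous.
If some such lift is a topological, PL or smooth ($C^\infty$) embedding, then $f$ is called a topological,
PL or smooth {\it $k$-prem}, respectively.
An {\it isotopy} is a homotopy through topological embeddings.

The purpose of this note is to simplify the proofs of the two main theorems of Melikhov's paper \cite{Me}.

\begin{maintheorem}[Melikhov]\label{A}
Let $f$ be a PL map between compact polyhedra which is non-degenerate.%
\footnote{That is, its point-inverses are finite.}
If $f$ is a topological $k$-prem, then it is a PL $k$-prem, and conversely.
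\end{maintheorem}

The converse is trivial.
The direct assertion follows from Theorem \ref{pl}, which includes the isotopy and the relative version obtained
in \cite[Theorem 2.3]{Me}.
Local contractibility of the space of embedded lifts \cite[Theorem 1.1]{Me} takes a few more lines
(Corollary \ref{lc}).

For $k=1$ one can interpolate the given lift linearly over any triangulation in which $f$ is simplicial; compare
Gorelov \cite[proof of Theorem 2]{Go}.
For $k\ge2$ this fails (Example \ref{spiral}), and the only earlier proof known to us is that of \cite{Me}.
There a tower of subdivisions is built by induction over skeleta, with a new scale chosen at each step.
A suitably weighted derived subdivision then separates the convex hulls of the images of dual cones, and the lift is
straightened by a multi-parameter family of Alexander tricks.

We keep the idea of interpolating and coning, but need no induction, derived subdivisions or dual cones.
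Near any point of $M$, the difference of two sheets of the lift makes an acute angle with its value at that point,
unless this value is zero.
A single convex hull yields a triangulation in which every simplex lies in such a neighborhood of its own first
vertex (Lemma \ref{cousin}), and injectivity is then checked by taking one scalar product.

Lemma \ref{cousin} is a simplicial analogue of Cousin's lemma from the theory of the gauge integral.
The triangulation in its proof is the classical weighted Delaunay triangulation \cite{Au}, whose relation to
intersections of balls is well known from Edelsbrunner's work \cite{Ed}.
Covering each face by balls centered on it is familiar in mesh generation as the method of ``protecting balls''
\cite{CDR}.

A smooth map is {\it stable} if all maps sufficiently close to it in the Whitney $C^\infty$ topology are obtained
from it by composing with diffeomorphisms of the source and the target.
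All manifolds are without boundary.

\begin{maintheorem}[Melikhov]\label{B}
Let $f\colon N^n\to M^m$ be a stable smooth map, where $n\le m$.
If $f$ is a topological $1$-prem, then it is a smooth $1$-prem, and conversely.
\end{maintheorem}

For compact $N$, the case treated in \cite[Theorem 3.4]{Me}, this follows from Theorem \ref{smooth};
compactness is removed in Remark \ref{noncompact}.
The proof in \cite{Me} uses Verona's triangulation of stable maps, the subdivisions described above, Morin's normal
forms and an induction over dual cones.
None of these is needed here: locally a linear function does the job, and the local solutions can be cut off and
added up.
We do borrow two ideas from \cite[Lemmas 3.1 and 3.3]{Me}: that the given lift orients $\ker df$ through Ronga's
compactification of the double point set \cite{Ro}, and that lifts which order the point-inverses in the same way
form a convex set.
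What we need of them is proved below; no result of \cite{Me} is used.

\section{Triangulation of lifts}

\begin{lemma}\label{cousin}
Let $Q$ be a finite simplicial complex, and let a neighborhood $U_p\subset|Q|$ of every point $p\in|Q|$ be given.
Then there exist a subdivision $L$ of $Q$ and a linear order on its vertices such that every simplex of $L$ lies
in $U_v$, where $v$ is the first vertex of that simplex.
\end{lemma}

\begin{proof}
Realize $Q$ as a subcomplex of a $d$-simplex $T\subset\R^d$.
For each $p\in T$ choose $r_p>0$ so small that the open ball $B(p,r_p)$ meets only those faces of $T$ which contain
$p$, and, if $p\in|Q|$, so that $B(p,2r_p)\cap|Q|\subset U_p$.
Choose a finite set $V\subset T$ containing the vertices of $T$ such that the balls $B(v,r_v)$, $v\in V$, cover $T$.

The lower faces of the convex hull of the points $(v,\,|v|^2-r_v^2)\in\R^d\x\R$, $v\in V$, project to a subdivision
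of $T$ into convex cells.
Triangulate it without new vertices \cite[2.9]{RS}, and let $L$ be the resulting subdivision of $Q$.

We claim that the balls centered at the vertices of any simplex $\lambda$ of $L$ have a common point.
Put $\pi_v(x)=|x-v|^2-r_v^2$.
The lifted vertices of $\lambda$ lie on the graph of an affine function $2\langle c,\cdot\rangle+\text{const}$
which supports the convex hull from below.
In other words, every vertex of $\lambda$ minimizes $\pi_v(c)$ over $v\in V$.
Let $z$ be the point of $T$ nearest to $c$.
It lies in the face $F$ of $T$ on which $\langle c-z,\cdot\rangle$ is maximal (if $c=z$, then $F=T$).
Pick $w\in V$ with $z\in B(w,r_w)$; then $w\in F$ by the choice of $r_w$.
Hence for every vertex $v$ of $\lambda$
\[\pi_v(z)-\pi_w(z)=\big(\pi_v(c)-\pi_w(c)\big)+2\langle c-z,\,v-w\rangle\le0.\]
So $\pi_v(z)\le\pi_w(z)<0$, that is, $z\in B(v,r_v)$, as claimed.

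Order the vertices so that their radii do not increase.
If $v$ is the first vertex of $\lambda$ and $u$ is any other, then $|u-v|<r_u+r_v\le2r_v$.
Thus $\lambda\subset B(v,2r_v)\cap|Q|\subset U_v$.
\end{proof}

\begin{example}\label{spiral}
A subdivision which is merely fine would not suffice for our purposes.
Let $f\colon[-1,1]\to[0,1]$ be the absolute value, and define $g\colon[-1,1]\to\C$ by $g(x)=0$ for $x\le0$ and
$g(x)=xe^{i/x}$ for $x>0$.
Then $f\x g$ is an embedding, but its linear interpolation is not, as soon as some interval
$[\frac1{(j+1)\pi},\frac1{j\pi}]$ is an edge.
Also, since $g(x)-g(-x)$ takes every direction as $x\to+0$, no linear homotopy from $f\x g$ to a PL lift is an isotopy.
\end{example}

\begin{theorem}\label{pl}
Let $e=f\x g\colon N\to M\x\R^k$ be a topological embedding, where $f\colon N\to M$ is a non-degenerate PL map of
compact polyhedra.
Suppose that $e$ is PL on a (possibly empty) subpolyhedron $N_0$.
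Then there is an isotopy through lifts of $f$, fixed on $N_0$, from $e$ to a PL embedding.
\end{theorem}

\begin{proof}
Triangulate $N$ and $M$ by complexes $P$ and $Q$ so that $f$ is simplicial and $N_0$ is a union of simplexes on
which $g$ is affine (see \cite[2.14]{RS}).
Since $f$ is non-degenerate, it is injective on each simplex $\sigma$ of $P$; we write $p^\sigma$ for the point of
$\sigma$ over $p\in f(\sigma)$.
For simplexes $\sigma$, $\tau$ of $P$ with the same image put
\[G_{\sigma\tau}(p)=g(p^\sigma)-g(p^\tau),\qquad p\in f(\sigma).\]
These are finitely many continuous maps, and $G_{\sigma\tau}(p)=0$ only if $p^\sigma=p^\tau$.
So each $p\in M$ has a neighborhood $U_p$ such that $\langle G_{\sigma\tau}(p),G_{\sigma\tau}(q)\rangle>0$ for all
$q\in U_p\cap f(\sigma)$, whenever $G_{\sigma\tau}(p)$ is defined and nonzero.
The subdivision $L$ provided by Lemma \ref{cousin} then has the following property.
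\begin{itemize}
\item[$(*)$] If $v$ is the first vertex of a simplex $\lambda\subset f(\sigma)=f(\tau)$ of $L$ and
$v^\sigma\ne v^\tau$, then $\langle G_{\sigma\tau}(v),G_{\sigma\tau}(q)\rangle>0$ for all $q\in\lambda$.
\end{itemize}
Pulling $L$ back to every simplex of $P$, we get a subdivision $K$ of $P$, with the vertices of each simplex
ordered as their images are.

\smallskip
{\it The PL embedding.}
Let $g_1$ agree with $g$ on the vertices of $K$ and be affine on its simplexes.
Suppose that $x\ne y$ and $f(x)=f(y)=p$.
Write $p=\sum a_iv_i$, where $v_0<\dots<v_n$ span a simplex of $L$, all $a_i>0$ and $\sum a_i=1$.
The smallest simplexes $\sigma$, $\tau$ of $P$ containing $x$, $y$ have the same image, which contains all the $v_i$,
and we have $x=\sum a_iv_i^\sigma$ and $y=\sum a_iv_i^\tau$.
Let $G=G_{\sigma\tau}$, and let $j$ be the least index such that $v_j^\sigma\ne v_j^\tau$.
Then
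\[g_1(x)-g_1(y)=\sum_{i\ge j}a_iG(v_i).\]
By $(*)$, applied to the simplex $\lambda=v_j*\dots*v_n$, this vector has a positive scalar product with $G(v_j)$.
So the PL map $f\x g_1$ is injective, and hence is a PL embedding.
This already proves Theorem \ref{A}.

\smallskip
{\it The isotopy.}
Let $x=\sum a_iu_i$ be a point of a simplex of $K$ with vertices $u_0<\dots<u_n$, and let $t\in[0,1]$.
Remove a total mass $t$ from the weights $a_0,a_1,\dots$, exhausting them in this order.
Thus the mass removed from $a_i$ is
\[b_i=\min\big(a_i,\ \max(0,\ t-a_0-\dots-a_{i-1})\big).\]
For $t<1$ let $x_t=\sum\frac{a_i-b_i}{1-t}u_i$ be the center of the remaining mass.
Then $x=\sum b_iu_i+(1-t)x_t$, and we put
\[g_t(x)=\sum b_i\,g(u_i)+(1-t)\,g(x_t).\]
Vertices with $a_i=0$ do not affect this formula, so the definitions agree on common faces.
Since $g$ is bounded, $g_t\to g_1$ uniformly as $t\to1$.
So $g_t$ is a homotopy from $g_0=g$ to $g_1$.
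It is fixed on every simplex on which $g$ is affine, and in particular on $N_0$.

Let $t<1$, and let $x$, $y$, $G$, $j$ and $\lambda$ be as in the previous step.
The points $x$ and $y$ have the same $a_i$, and hence the same $b_i$.
Writing $q=f(x_t)=f(y_t)$, we get
\[g_t(x)-g_t(y)=\sum_{i\ge j}b_iG(v_i)+(1-t)G(q).\]
If $b_j>0$, then $b_i=a_i$ for all $i<j$.
So $q\in\lambda$, and by $(*)$ the right hand side has a positive scalar product with $G(v_j)$.
If $b_j=0$, then $b_i=0$ for all $i\ge j$.
So $(1-t)(x_t-y_t)=x-y\ne0$, and the right hand side equals $(1-t)\big(g(x_t)-g(y_t)\big)$, which is nonzero since
$e$ is injective.
Thus every $f\x g_t$ is an embedding.
\end{proof}

\begin{corollary}\label{lc}
For $f$ as in Theorem \ref{pl}, the space $E$ of continuous maps $g\colon N\to\R^k$ such that $f\x g$ is an
embedding is locally contractible in the uniform topology.
\end{corollary}

\begin{proof}
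Given $g\in E$ and $\eps>0$, carry out the previous proof with $P$ so fine that the $g$-images of its simplexes have
diameters $\le\eps$.
Then $\|g_t-g\|\le\eps$.
Condition $(*)$ consists of finitely many strict inequalities on compact sets, so it holds, with the same $L$, for all
$h$ in some ball $B\subset C(N,\R^k)$ of radius $\le\eps$ about $g$.
By the previous proof, $h_1\in E$ for $h\in B$, and $h_t\in E$ for $h\in B\cap E$.
The operators $h\mapsto h_t$ are linear and of norm $\le1$.
Hence the homotopy $h_t$, followed by $\big((1-s)h+sg\big)_1$, $s\in[0,1]$, contracts $B\cap E$ to $g_1$ within
the $2\eps$-ball about $g$ in $E$.
\end{proof}

\section{Smoothing of lifts}

Let $f\colon N^n\to M^m$, $n\le m$, be a stable smooth map.
We use only two of its properties.
\begin{enumerate}
\item The point-inverses of $f$ are discrete.
\item In local coordinates, the map $x\mapsto df_x$ is transverse to the manifold of matrices of rank $r$, for each $r$.
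\end{enumerate}
Each of them holds for a dense set of smooth maps: the first by Tougeron's theorem \cite[\S VII.2]{GG}, and the
second by Thom's transversality theorem \cite[\S II.4, \S VI.1]{GG}.
Being invariant under diffeomorphisms, they hold for all stable maps.
Property (2) implies that $(x,v)\mapsto df_x(v)$ is a submersion at every $(x,v)$ such that $v\in\ker df_x\but0$.%
\footnote{Write $A=df_x$. Every vector of $\R^m$ is of the form $Cv$ for some matrix $C$.
By (2), $C=d^2f_x(\xi,\cdot)+B$ for some $\xi\in\R^n$ and some $B$ tangent at $A$ to the matrices of the same rank.
Such a $B$ sends $\ker A$ into $\im A$.
So $Cv=d^2f_x(\xi,v)+A\eta$ for some $\eta\in\R^n$, and this is the derivative of our map along $(\xi,\eta)$.}

Let us fix a topological embedding $e=f\x g\colon N\to M\x\R$, and write $x\prec y$ if $f(x)=f(y)$ and $g(x)<g(y)$.
We call a real function $h$ on a subset of $N$ {\it monotone} if $x\prec y$ implies $h(x)\le h(y)$, and
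{\it strictly monotone} if it implies $h(x)<h(y)$.
In the latter case $f\x h$ is injective.

\begin{lemma}\label{local}
Let $o\in N$.

(a) On some neighborhood of $o$ there is a smooth strictly monotone function $\ell$ such that $\ell(o)=0$ and
$f\x\ell$ is an immersion.

(b) If $h$ and $h'$ are smooth and monotone near $o$, then $dh_o(v)\,dh'_o(v)\ge0$ for all $v\in\ker df_o$.
\end{lemma}

\begin{proof}
We work in local coordinates with $o=0$.
Put $\Phi(x,w,t)=\int_0^1df_{x+\theta tw}(w)\,d\theta$, so that
\[f(x+tw)-f(x)=t\,\Phi(x,w,t)\qquad\text{and}\qquad\Phi(x,w,0)=df_x(w).\]
Let $v\in\ker df_0\but0$.
Since $\Phi(\cdot,\cdot,0)$ is a submersion at $(0,v)$, the implicit function theorem gives a neighborhood of
$(0,v,0)$ in $\Phi^{-1}(0)$ of the form $(\text{open ball})\x(-\eps,\eps)$, with $t$ as the last coordinate and with
$w\ne0$ throughout.
Its half $t>0$ is connected, and $g(x+tw)-g(x)$ does not vanish there, since $e$ is injective.
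Let $s(v)=\pm1$ be its sign on this half.
Thus there exist sequences $x_i,y_i\to0$ and $t_i\to+0$ such that
\[f(x_i)=f(y_i)\qquad\text{and}\qquad(y_i-x_i)/t_i\to v,\tag{$**$}\]
and for any such sequences $g(y_i)-g(x_i)$ eventually has the sign $s(v)$.
Interchanging $x_i$ and $y_i$, we see that $s(-v)=-s(v)$.
Also $s$ is locally constant on $\ker df_0\but0$, since the same neighborhood serves for all nearby $v$.
Hence $\dim\ker df_0\le1$, and there is a linear function $\ell\colon\R^n\to\R$ which has the sign $s(v)$ at each
$v\in\ker df_0\but0$.

(a) Clearly $f\x\ell$ is an immersion near $0$.
If $\ell$ is not strictly monotone on any neighborhood of $0$, there are pairs $x_i\prec y_i$ tending to $0$ with
$\ell(x_i)\ge\ell(y_i)$.
Let $t_i=|y_i-x_i|$.
After passing to a subsequence, $(y_i-x_i)/t_i$ tends to a unit vector $v$, and $df_0(v)=0$ by the continuity of $\Phi$.
Then $s(v)=1$ but $\ell(v)\le0$, which is a contradiction.

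(b) We may assume that $v\ne0$ and, replacing $v$ by $-v$ if necessary, that $s(v)=1$.
For sequences as in $(**)$ we eventually have $x_i\prec y_i$.
So $dh_0(v)=\lim\big(h(y_i)-h(x_i)\big)/t_i\ge0$, and likewise $dh'_0(v)\ge0$.
\end{proof}

\begin{theorem}\label{smooth}
Let $e=f\x g\colon N\to M\x\R$ be a topological embedding, where $f\colon N^n\to M^m$, $n\le m$, is a stable smooth
map and $N$ is compact.
Then there is an isotopy through lifts of $f$ from $e$ to a smooth embedding.
\end{theorem}

\begin{proof}
Let $o\in N$ and $p=f(o)$, and let $\ell$ be given by Lemma \ref{local}(a).
Using (1), choose a compact neighborhood $C$ of $o$ in the interior of the domain of $\ell$ such that $|\ell|<1$ on $C$
and $C\cap f^{-1}(p)=\{o\}$.
Since $e$ is an embedding, $e^{-1}(V\x[a,b])\subset C$ for some open $V\ni p$ and some $a<g(o)<b$.
The compact set $f\big(C\cap g^{-1}\{a,b\}\big)$ misses $p$.
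After removing it from $V$, the function $g$ omits the values $a$ and $b$ on $f^{-1}(V)$.
Pick a smooth $\phi\colon M\to[0,1]$ with compact support in $V$ and with $\phi(p)>0$.
For $x\in f^{-1}(V)$ put
\[h_o(x)=\phi\big(f(x)\big)\cdot
\begin{cases}
-1&\text{if }g(x)<a,\\
\ell(x)&\text{if }a<g(x)<b,\\
1&\text{if }g(x)>b,
\end{cases}\]
and let $h_o=0$ elsewhere.
The three cases define open sets, so $h_o$ is smooth; and it is clearly monotone.
Let $W_o$ be the open neighborhood of $o$ on which $\phi f>0$ and $a<g<b$.
If $x\in W_o$, then $h_o(x)<h_o(y)$ whenever $x\prec y$, and $dh_o(v)=\phi\big(f(x)\big)\,d\ell(v)\ne0$ for each
$v\in\ker df_x\but0$.

Cover $N$ by finitely many sets $W_o$, and let $h$ be the sum of the corresponding functions $h_o$.
Then $h$ is strictly monotone.
By Lemma \ref{local}(b) the derivatives of the summands along $\ker df$ cannot cancel, so $f\x h$ is an immersion.
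Being injective, it is a smooth embedding.
Finally, each $g_t=(1-t)g+th$, $t\in[0,1]$, is strictly monotone, so $f\x g_t$ is an isotopy.
\end{proof}

\begin{remark}\label{noncompact}
Theorem \ref{smooth} also holds for non-compact $N$.
Cover $N$ by countably many sets $W_o$, and let $h=\sum\eps_oh_o$, where the $\eps_o>0$ are summable and decrease so
fast that the series converges with all derivatives on compact sets.
As before, $f\x h$ is an immersion and each $e_t=f\x g_t$ is injective.
It remains to check that $e_t^{-1}$ is continuous.

If it is not, then $e_t(y_j)\to e_t(x)$ for some sequence $y_j$ which avoids a neighborhood of $x$.
Since $e_t$ is injective, $y_j$ leaves every compact set.
Since $e$ is an embedding and $f(y_j)\to f(x)$, we may assume, up to symmetry and passing to a subsequence, that
$\liminf g(y_j)>g(x)$.
Consider one of the functions $h_o$.
If $\phi\big(f(x)\big)=0$, then $h_o(y_j)\to0=h_o(x)$.
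Otherwise $y_j\in f^{-1}(V)\but C$ for large $j$, so the second factor of $h_o(y_j)$ is $\pm1$, and it is $+1$ if
$g(x)>a$.
In all cases $\liminf h_o(y_j)\ge h_o(x)$, and the inequality is strict if $x\in W_o$.
Since $|h_o|\le1$, summation gives $\liminf h(y_j)>h(x)$.
Hence $\liminf g_t(y_j)>g_t(x)$, which is a contradiction.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Au}
F. Aurenhammer, {\it Power diagrams: properties, algorithms and applications},
SIAM J. Comput. {\bf 16} (1987), 78--96.

\bibitem{CDR}
S.-W. Cheng, T. K. Dey and E. A. Ramos, {\it Delaunay refinement for piecewise smooth complexes},
Discrete Comput. Geom. {\bf 43} (2010), 121--166.

\bibitem{Ed}
H. Edelsbrunner, {\it The union of balls and its dual shape},
Discrete Comput. Geom. {\bf 13} (1995), 415--440.

\bibitem{GG}
M. Golubitsky and V. Guillemin, {\it Stable Mappings and Their Singularities},
Graduate Texts in Math. 14, Springer, 1973.

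\bibitem{Go}
A. Gorelov, {\it Lifting maps between graphs to embeddings}, arXiv:2404.12287.

\bibitem{Me}
S. A. Melikhov, {\it Lifting generic maps to embeddings. Triangulation and smoothing}, arXiv:2011.01402.

\bibitem{Ro}
F. Ronga, {\it ``La classe duale aux points doubles'' d'une application},
Compositio Math. {\bf 27} (1973), 223--232.

\bibitem{RS}
C. P. Rourke and B. J. Sanderson, {\it Introduction to Piecewise-Linear Topology}, Springer, 1972.

\end{thebibliography}

\end{document}
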